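\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem*{theorem}{\textsc{Theorem}}
\newtheorem*{proposition}{\textsc{Proposition}}
\newtheorem*{lemma}{\textsc{Lemma}}

\newcommand{\wt}{\widetilde}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\scc}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Gsc}{G_{\mathrm{SC}}}
\newcommand{\bT}{\boldsymbol{T}'}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\diag}{diag}

\title[The twisted fundamental lemma for a torus]
{The twisted fundamental lemma for an elliptic unramified endoscopic torus:
a proof by counting lattices}
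\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lemaire and Waldspurger proved the fundamental lemma of twisted endoscopy for the
unit element, in every residue characteristic, when the endoscopic group is an
elliptic unramified torus. We give a short local proof of their theorem, which
assumes no other case of the fundamental lemma. The endoscopic orbital integral is
turned into a sum of roots of unity over lattices, and this sum is evaluated by
counting vectors modulo a uniformizer.
\end{abstract}

\keywords{twisted endoscopy, fundamental lemma, unramified torus, lattices}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\noindent{\bf 1.1.} --- Lemaire, M\oe glin and Waldspurger \cite{LMW} deduce the
fundamental lemma of twisted endoscopy, for the whole spherical Hecke algebra, from
the existence of transfer and from one special case. In that case the function is
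the unit element, and the group of the elliptic unramified endoscopic datum is a
torus. Lemaire and Waldspurger \cite{LW} established it for all $p$-adic fields,
which removed the restriction on $p$ from \cite{LMW}. The purpose of this note is
to prove their theorem, in the same generality, by a direct computation.

\medskip
\noindent{\bf 1.2.} --- The proof in \cite{LW}, the only earlier one we know, is a
chain of comparisons between fundamental lemmas. It first passes to the adjoint
group, by averaging over a family of endoscopic data, some of them ramified. Four
further reductions lead to base change for $PGL(n)$. One then returns to $GL(n)$,
removes the base change by the method of Kottwitz \cite{K1}, and concludes with the
theorem of Hales \cite{H}, whose proof is global. Endoscopic data and transfer
factors have to be matched along the way. The identity for $GL(n)$ at the end of
the chain goes back to Kazhdan \cite{Ka}, and was extended to other endoscopic
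groups by Waldspurger \cite{W2}.

Here the endoscopic datum never changes, and the identity for $GL(n)$ is proved
rather than quoted. Apart from the definitions of \cite{MW}, we use Lang's theorem,
local duality for tori, and standard facts on reductive groups and root systems.

\medskip
\noindent{\bf 1.3.} --- Here is the statement; the terms are defined in
\ref{hyp} and \ref{statement}. Let $(G,\wt G,\omega)$ be an unramified twisted
space with character over a $p$-adic field $F$, and let $\wt K\subset\wt G(F)$ be a
hyperspecial subspace. Let $\bT$ be an elliptic unramified endoscopic datum whose
group $T'$ is a torus, and let $\wt K'\subset \wt T'(F)$ be the hyperspecial
subspace attached to $\wt K$. Then, for every strongly $\wt G$-regular
$\delta\in\wt T'(F)$,
\[
I^{\wt G}(\bT,\delta,\one_{\wt K})=\one_{\wt K'}(\delta).\tag{1}
\]

\medskip
\noindent{\bf 1.4.} --- In Section 2 we express the left side of (1) as a weighted
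number of fixed points. The main step (\ref{class} and \ref{integrals}) is to
parametrize the part of a stable class that lies in $\wt K$ by means of the
\emph{simply connected} cover of the derived group. The centre of $G$, the
component groups of centralizers and the character $\omega$ then disappear
together, and a single Jacobian cancels the normalizing constant.

The preliminary steps are not new, although we prove them. The torus of
\ref{torus} comes from \cite[I, 6.2]{MW}, and the lemma there is in
\cite[2.3]{LW}. The restriction to type $A$ in \ref{roots} is due to
\cite[5.2]{LMW}. The value of the transfer factor in \ref{factor} is a case of
\cite[2.5, 2.6]{LW} and \cite[5.1.D]{KS}. Writing the endoscopic sum as one
integral over a stable class follows \cite[2.10]{LW}. Fixed point formulas for
$\kappa$-orbital integrals are well known: see \cite[\S15]{GKM}, and \cite{BI} for
a twisted version.

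\medskip
\noindent{\bf 1.5.} --- In Section 3 we count the fixed points. They are fixed by
two commuting operators that permute the simple factors, so they can be read off
in one factor $SL(n)$, where they become lattices. This is in substance the idea of
\cite{K1}. What remains is Kazhdan's identity, which we prove in \ref{lattices} by
sorting the vectors of $M/\varpi M$, for each lattice $M$, according to the
submodule they generate. That argument is an elementary form of the commutativity
of the Hall algebra \cite[ch.~II]{M}, whose use for orbital integrals on $GL(n)$
we take from Waldspurger \cite{W1,W2}. We have not compared it with the original
argument of \cite{Ka}, and claim no priority for it.

\section{The endoscopic integral as a number of fixed points}

\subsection{The hypotheses}\label{hyp}
Let $F$ be a finite extension of $\mathbb{Q}_p$, for any prime $p$. We write $\oo$,
$\varpi$, $q$, $v$ for its ring of integers, a uniformizer, the cardinality of the
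residue field and the valuation, and we put $|x|=q^{-v(x)}$. Let $F^{\nr}$ be the
maximal unramified extension, $L$ its completion, $\oo^{\nr}$ and $\oo_L$ their
rings of integers, and $\phi$ the Frobenius. For an unramified torus $U$ we have
$U(L)=\varpi^{X_*(U)}\times U(\oo_L)$, and $v:U(L)\to X_*(U)$ denotes the first
projection. We use Lang's theorem in the following form: if $J$ is a smooth affine
$\oo$-group with connected fibres, then $g\mapsto g\phi(g)^{-1}$ maps $J(\oo_L)$
onto itself. Hence a $J(\oo_L)$-torsor with a compatible action of $\phi$ has a
fixed point.

The hypotheses are those of \cite[2.1]{LW}, and the definitions those of
\cite[I]{MW}. Let $G$ be an unramified connected reductive $F$-group and $\wt G$ a
twisted space under $G$, defined over $F$. Fix a pinned Borel pair
$\mathcal E=(B,T,\{E_\alpha\})$ defined over $F$. The elements of $\wt G$ that
stabilize $\mathcal E$ all induce the same automorphism $\theta$ of $G$, which is
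assumed to have finite order. Let $\omega$ be an unramified character of $G(F)$,
trivial on $Z(G;F)^\theta$.

Let $\Gsc$ be the simply connected cover of the derived group; we omit the map
$\Gsc\to G$ from the notation. The pair $\mathcal E$ defines reductive $\oo$-models
$\mathcal K$ of $G$ and $\mathcal K_{\scc}$ of $\Gsc$. Put $K=\mathcal K(\oo)$,
$K_L=\mathcal K(\oo_L)$, and define $K_{\scc}$, $K_{\scc,L}$ likewise. Since
$\mathcal K_{\scc}\to\mathcal K$ is finite, $K_{\scc,L}$ is the inverse image of
$K_L$ in $\Gsc(L)$. We are given a hyperspecial subspace, that is, a non-empty set
\[
\wt K=\wt G(F)\cap K_L\epsilon,
\]
where $\epsilon\in\wt G(F^{\nr})$ stabilizes $\mathcal E$. Then
$\phi(\epsilon)=z\epsilon$ with $z\in Z(G)\cap\mathcal K(\oo^{\nr})$.

Let $\bT=(T',\mathcal T',s\hat\theta)$, with $s\in\hat T$, be an elliptic
unramified endoscopic datum for $(\wt G,\omega)$ such that $T'$ is a torus. Thus
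$\hat T'=\hat T^{\hat\theta,\circ}$. Choose $(h,\phi)\in\mathcal T'$; this
identifies $\mathcal T'$ with ${}^LT'$. The element $h$ normalizes $\hat T$, its
image $w$ in the Weyl group is fixed by $\theta$, and
\[
s\,\hat\theta(h)\in Z(\hat G)\,h\,\phi(s).\tag{1}
\]
The inclusion $\hat T'\subset\hat T$ is dual to a map
$\xi:T\to T/(1-\theta)(T)\simeq T'$, with $\phi\circ\xi=\xi\circ w\phi$.
Ellipticity means that
\begin{enumerate}
\item[(2)] composition with $\xi$ identifies $X^*(T')^\phi$ with the group of
$F$-rational $\theta$-invariant characters of $G$.
\end{enumerate}
The endoscopic space is $\wt T'=T'\epsilon'$, where $\epsilon'$ is the image of
$\epsilon$ and $\phi(\epsilon')=\xi(z)\epsilon'$. Its hyperspecial subspace is
$\wt K'=\wt T'(F)\cap T'(\oo^{\nr})\epsilon'$, which is not empty
\cite[I, 6.2]{MW}.

\subsection{The statement}\label{statement}
A semisimple element $\gamma\in\wt G(F)$ is strongly regular if its centralizer
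$G^\gamma$ is abelian, so that $G_\gamma=G^{\gamma,\circ}$ is a torus. It
\emph{corresponds} to $\delta\in\wt T'(F)$ if it is conjugate over $\overline F$ to
some $t\epsilon$ with $t\in T$ and $\xi(t)\epsilon'=\delta$. We call $\delta$
strongly $\wt G$-regular if such a $\gamma$ exists. The normalized transfer factor
$\Delta(\delta,\gamma)$, whose definition is recalled in \ref{factor}, satisfies
\[
\Delta(\delta,g^{-1}\gamma g)=\omega(g)\Delta(\delta,\gamma),\qquad g\in G(F).\tag{1}
\]

For a reductive group or a torus over $\oo$, we use the Haar measure on the
$F$-points that gives volume $1$ to the $\oo$-points, and the corresponding measure
on the Lie algebra. The map $\xi$ induces an isomorphism
$\fg_\gamma(F)\to\mathfrak t'(F)$, and we use it to define the measure on
$G_\gamma(F)$. Put
\[
d(\theta)=|\det(1-\theta;\mathfrak t/\mathfrak t^\theta)|,\qquad
D^{\wt G}(\gamma)=|\det(1-\Ad_\gamma;\fg/\fg_\gamma)|,
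\]
and, for $f\in C^\infty_c(\wt G(F))$,
\begin{align*}
I^{\wt G}(\gamma,\omega,f)&=D^{\wt G}(\gamma)^{1/2}
\int_{G_\gamma(F)\backslash G(F)}\omega(g)f(g^{-1}\gamma g)\,dg,\\
I^{\wt G}(\bT,\delta,f)&=d(\theta)^{1/2}\sum_\gamma
[G^\gamma(F):G_\gamma(F)]^{-1}\Delta(\delta,\gamma)I^{\wt G}(\gamma,\omega,f).
\end{align*}
The sum is over the $G(F)$-conjugacy classes of elements corresponding to $\delta$.
(The exponent $1/2$ on $D^{\wt G}$ is missing in the first display of
\cite[2.2]{LW}; it is present in \cite[2.10, 4.2]{LW}.)

\begin{theorem}
For every strongly $\wt G$-regular $\delta\in\wt T'(F)$, one has
$I^{\wt G}(\bT,\delta,\one_{\wt K})=\one_{\wt K'}(\delta)$.
\end{theorem}

\subsection{Realization of the torus $S$}\label{torus}
Let $\dot w\in\mathcal K_{\scc}(\oo^{\nr})$ be the lift of $w$ given by the
Springer section attached to $\mathcal E$. It is fixed by $\theta$ and lies in a
finite $\phi$-stable group. By Lang's theorem, $\dot w=k\phi(k)^{-1}$ with
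$k\in K_{\scc,L}$. Some power of $\phi$ fixes $k$, so
$k\in\mathcal K_{\scc}(\oo^{\nr})$. Put
\[
\mathcal E_0=\Int_{k^{-1}}(\mathcal E),\qquad S=k^{-1}Tk,\qquad
\epsilon_0=k^{-1}\epsilon k,\qquad \wt S=S\epsilon_0 .
\]
Then $S$ is a maximal torus of $\mathcal K$ defined over $\oo$, and $\Int_k$ carries
the action of $\phi$ on $S$ to the action of $w\phi$ on $T$. We have
$\epsilon_0\in K_L\epsilon$. Since $\dot w$ commutes with $\epsilon$, we also have
$\phi(\epsilon_0)=z\epsilon_0$. Hence $\wt S$ and the map
$\wt S\to\wt T'$, $t\epsilon_0\mapsto\xi(ktk^{-1})\epsilon'$, are defined over $F$.

From now on $\xi$ denotes this map, as well as the underlying map $S\to T'$, and
$\theta$ denotes $\Int_{\epsilon_0}$. Every element of $\wt S$ acts on $S$ as
$\theta$. The kernel of $S\to T'$ is the torus $\bar S=(1-\theta)(S)$. We put
$\wt S(\oo)=\wt G(F)\cap S(\oo_L)\epsilon_0$; this is a subset of $\wt K$.

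\begin{lemma}
{\rm (i)} One has $\xi(\wt S(\oo))=\wt K'$.

{\rm (ii)} If an element of $\wt K$ corresponds to $\delta$, then $\delta\in\wt K'$.
\end{lemma}

\begin{proof}
The fibre of $S(\oo_L)\epsilon_0\to T'(\oo_L)\epsilon'$ above a point of $\wt K'$
is a $\phi$-stable torsor under $\bar S(\oo_L)$. Lang's theorem gives (i).

Choose $\gamma_1\in\wt S(\oo)$ and write $\delta=t'\xi(\gamma_1)$ with
$t'\in T'(F)$. An element $\gamma\in\wt K$ corresponding to $\delta$ is conjugate
over $\overline F$ to some $t\gamma_1$ with $t\in S$ and $\xi(t)=t'$. Let
$\chi'\in X^*(T')^\phi$. By \ref{hyp}(2), $\chi'\circ\xi$ extends to a
$\theta$-invariant rational character $\chi$ of $G$. So
$\chi'(t')=\chi(t)=\chi(\gamma\gamma_1^{-1})$, which is a unit because
$\gamma\gamma_1^{-1}\in K$. Thus the $\phi$-invariant cocharacter $v(t')$ is
orthogonal to all $\phi$-invariant characters, and $v(t')=0$.
\end{proof}

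By (ii), the theorem holds when $\delta\notin\wt K'$.

\subsection{The root system}\label{roots}
Let $S_{\scc}$ be the inverse image of $S$ in $\Gsc$. Put
\[
Y=X_*(S)=X^*(\hat T),\qquad Y_{\scc}=X_*(S_{\scc})\subset Y,\qquad
\Lambda=Y_{\scc}^\theta,
\]
with the action of $\phi$ that comes from $S$. Since $\theta$ permutes the simple
coroots, which form a basis of $Y_{\scc}$, the group $S_{\scc}^\theta$ is a torus
with cocharacter lattice $\Lambda$. Define $\kappa:\Lambda\to\mathbb C^\times$ by
$\kappa(\lambda)=\lambda(s)$. We have
\[
\Lambda^\phi=0,\qquad \kappa\circ\phi=\kappa.\tag{1}
\]
The first equality follows from \ref{hyp}(2). For the second, write $h$ as the
product of an element of $\hat T$ and a $\hat\theta$-fixed lift of $w$. Then
\ref{hyp}(1) says that $w\phi$ fixes $s$ modulo
$Z(\hat G)(1-\hat\theta)(\hat T)$, and the elements of $\Lambda$ are trivial on
this subgroup. By (1), the group $\Lambda_\phi=\Lambda/(1-\phi)\Lambda$ is finite
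and $\kappa$ is one of its characters.

For a root or a coroot $\alpha$, let $N\alpha$ be the sum of the elements of its
$\theta$-orbit. The elements $N\check\alpha$ form a reduced root system $\Sigma$
with root lattice $\Lambda$. Its irreducible components correspond to the
$\theta$-orbits of simple factors of $\Gsc$ over $L$. Let $H$ be such a factor, let
$m$ be the length of its $\theta$-orbit, and let $\Sigma_H\subset\Lambda_H$ be the
corresponding component and its root lattice. If $\theta^m$ is trivial on $H$,
projection to $H$ identifies $\Sigma_H$ with the set of coroots of $H$. Otherwise
$\Sigma_H$ is given by the usual folding rules
\[
A_{2l-1},\,A_{2l}\rightsquigarrow B_l,\qquad D_{l+1}\rightsquigarrow C_l,\qquad
D_4\rightsquigarrow G_2,\qquad E_6\rightsquigarrow F_4,
\]
so it has two root lengths unless $H=SL(3)$.

The roots of $\hat G_{s\hat\theta}$ come from the $\check\alpha$ of type 1 or 2 with
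$\kappa(N\check\alpha)=1$, and from those of type 3 with
$\kappa(N\check\alpha)=-1$ \cite[I, 1.6]{MW}. Types 2 and 3 occur only in the case
$A_{2l}$ above, and every element of $\Sigma$ comes from a coroot of type 1 or 2.
As $\hat G_{s\hat\theta}$ is a torus, we get:
\begin{enumerate}
\item[(2)] $\kappa(\beta)\neq1$ for all $\beta\in\Sigma$; and if $H=SL(3)$ with
$\theta^m\ne1$ on $H$, then $\kappa(\beta)\neq-1$ for $\beta\in\Sigma_H$.
\end{enumerate}
Let $r$ be the least positive integer with $\phi^r(\Lambda_H)=\Lambda_H$.

\begin{lemma}
The automorphism $\theta^m$ is trivial on $H$. There is an isomorphism
$H\simeq SL(n)$ over $\oo_L$, taking $S_{\scc}\cap H$ to the diagonal torus, with
the following property. When $\Lambda_H$ is identified by projection with
$\{y\in\ZZ^n:\sum y_i=0\}$, the action of $\phi^r$ is induced by
$e_i\mapsto e_{i+1}$ $(i\in\ZZ/n)$, and $\zeta=\kappa(e_1-e_2)$ is a primitive
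$n$-th root of unity.
\end{lemma}

\begin{proof}
In $\Hom(\Lambda,\mathbb R)$, consider the hyperplanes on which
$\kappa(\beta)\exp(2\pi\sqrt{-1}\,\beta(y))=1$, for $\beta\in\Sigma$. Since
$\kappa$ is unitary, they form a translate of the usual affine arrangement of
$\Sigma$. They are permuted by $\phi$, by (1), and none contains $0$, by (2). So
$\phi$ stabilizes the alcove containing $0$, and it permutes the roots that are
inner normals to the walls of this alcove. Those lying in $\Sigma_H$ form a set
$\Pi$ consisting of a basis of $\Sigma_H$ and the opposite of the highest root
\cite[VI, \S2]{B}. In particular, proper subsets of $\Pi$ are linearly independent.

By (1), $\phi^r$ fixes no non-zero element of $\Lambda_H$. The sum of each
$\phi^r$-orbit in $\Pi$ is therefore zero. It follows that $\Pi$ is a single orbit,
and that all coefficients of the highest root equal $1$. So $\Sigma_H$ is of type
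$A_{n-1}$, with $n=|\Pi|$. The automorphism $\phi^r$ is transitive on the vertices
of the extended Dynkin diagram, hence is a rotation of order $n$. Thus it acts on
$\Lambda_H$ as an $n$-cycle of the Weyl group, which we can take to be
$e_i\mapsto e_{i+1}$ after renumbering. Now (1) gives
$\kappa(e_i-e_{i+1})=\zeta$ for all $i$. Therefore $\zeta^n=1$, and
$\zeta^d=\kappa(e_1-e_{1+d})\neq1$ for $0<d<n$, by (2).

If $\theta^m$ were not trivial on $H$, the folding rules would force $H=SL(3)$ and
$n=2$. Then $\zeta=-1$, contrary to (2).
\end{proof}

In particular, all roots are of type 1.

\subsection{Computation of the transfer factor}\label{factor}
For $\lambda\in\Lambda$, put
\[
G_\lambda=\{g\in\Gsc(L):g\phi(g)^{-1}=\varpi^\lambda\}.
\]
This set is either empty or a coset $g\Gsc(F)$. If $\phi^l$ is trivial on $\Lambda$,
then $\lambda+\phi\lambda+\dots+\phi^{l-1}\lambda\in\Lambda^\phi=0$, so $\phi^l$
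fixes each element of $G_\lambda$. Thus $G_\lambda\subset\Gsc(F^{\nr})$. For
$g\in G_\lambda$, the isomorphism $\Int_g:g^{-1}Sg\to S$ is defined over $F$. Since
$\varpi^\lambda$ commutes with $\wt S$, we also have
$g^{-1}\wt S(F)g\subset\wt G(F)$.

We recall the definition of $\Delta$ \cite[I, 2.2, 6.3]{MW}. It uses $a$-data and
$\chi$-data for the Galois action on the $\theta$-orbits of roots of $S$, and does
not depend on them. As $S$ is unramified, we may take the $a_\alpha$ to be units,
with $\chi_\alpha=(-1)^v$ on symmetric Galois orbits and $\chi_\alpha=1$ on the
others. Let $\gamma=\nu\epsilon_0\in\wt S(F)$ be strongly regular and let
$\delta=\xi(\gamma)$. Then
\[
\Delta(\delta,\gamma)=\rho'(\delta)\rho(\gamma)\,\Delta_{\rm II}(\gamma)\,
\bigl\langle(V,\nu_{\ad}),(\hat t,s_{\ad})\bigr\rangle^{-1},\tag{1}
\]
where the terms are as follows.
\begin{itemize}
\item $\rho'$ and $\rho$ are affine characters, equal to $1$ on $\wt K'$ and on
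$\wt K$.
\item $\Delta_{\rm II}(\gamma)$ is the product of the numbers
$\chi_\alpha\bigl((N\alpha(\nu)-1)/a_\alpha\bigr)$ over the Galois orbits of
$\theta$-orbits of roots. (All roots are of type 1 and satisfy
$\kappa(N\check\alpha)\ne1$.)
\item $V$ is the Galois cocycle in $S_{\scc}$ given by
$V(\sigma)=r_S(\sigma)\,n_S(\sigma)\,k^{-1}\sigma(k)$. Here $r_S(\sigma)$ is a
product of values of cocharacters at the $a_\alpha$, and $n_S(\sigma)$ is a value of
the Springer section attached to $\mathcal E_0$. Both are trivial on inertia.
\item $\hat t$ is a cocycle of the Weil group in the dual torus of $S_{\ad}$, built
from the $\chi$-data and from $h$. It is unramified, since the $\chi$-data and
$\bT$ are.
\item The bracket is the pairing between
$H^{1,0}(F;S_{\scc}\xrightarrow{1-\theta}S_{\ad})$ and the corresponding group for
the dual complex \cite[A.3]{KS}. It is functorial in the complex of tori. Up to
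signs fixed by convention, it is the Langlands pairing for a complex $1\to U$, and
the Tate--Nakayama pairing for a complex $U\to1$.
\end{itemize}
For $g\in G_\lambda$, the factor $\Delta(\delta,g^{-1}\gamma g)$ is given by the
same recipe, with $g^{-1}Sg$ in place of $S$ and $kg$ in place of $k$.

\begin{lemma}
There is a sign $\eta=\pm1$, depending only on conventions, with the following
property. Let $\gamma\in\wt S(\oo)$ be strongly regular, let $\delta=\xi(\gamma)$,
and let $g\in G_\lambda$ satisfy $g^{-1}\gamma g\in\wt K$. Then
\[
\Delta(\delta,g^{-1}\gamma g)=\kappa(\lambda)^\eta\,\Delta_{\rm II}(\gamma).
\]
\end{lemma}

\begin{proof}
The factors $\rho'$ and $\rho$ equal $1$. Transport the other terms to $S$ by
$\Int_g$. Only $V$ changes: it is multiplied by $\tau(\sigma)=\sigma(g)g^{-1}$.

The three factors of $V(\sigma)$ are integral, so $V$ is an unramified cocycle in
$S_{\scc}(\oo^{\nr})$. By Lang's theorem it is the coboundary of an element of this
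group. As $\nu\in S(\oo^{\nr})$, the pair $(V,\nu_{\ad})$ is cohomologous to
$(1,y)$ for some $y\in S_{\ad}(\oo)$. Its pairing with $(\hat t,s_{\ad})$ is the
value of an unramified character at $y^{\pm1}$, which is $1$.

The cocycle $\tau$ is unramified, takes values in $S_{\scc}^\theta$, and satisfies
$\tau(\phi)=\varpi^{-\lambda}$. Under the Tate--Nakayama isomorphism
$H^1(F,S_{\scc}^\theta)\simeq\Lambda_\phi$ its class is therefore $\pm\lambda$.
Functoriality for the morphism
$(S_{\scc}^\theta\to1)\to(S_{\scc}\to S_{\ad})$ shows that the pairing of
$(\tau,1)$ with $(\hat t,s_{\ad})$ is $\kappa(\lambda)^{\pm1}$.
\end{proof}

\subsection{The stable class}\label{class}
Until the end of Section 2, fix a strongly $\wt G$-regular $\delta\in\wt K'$. By
the lemma of \ref{torus}, $\delta=\xi(\gamma_0)$ with $\gamma_0\in\wt S(\oo)$. Let
$C$ be the conjugacy class of $\gamma_0$ under $G$, viewed as an $F$-variety. The
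elements corresponding to $\delta$ are those of $C(F)$.

We have $G=S\Gsc$, the $S$-conjugates of $\gamma_0$ form the set $\bar S\gamma_0$,
and $G^{\gamma_0}=S^\theta$. It follows that the $F$-morphism
\[
P:\bar S\times\Gsc\to C,\qquad P(u,g)=g^{-1}u\gamma_0g,
\]
is a torsor under $S_{\scc}$, for the action
$t\cdot(u,g)=(u\,t\theta(t)^{-1},tg)$. Fix a set $\mathcal R\subset\Lambda$ of
representatives of $\Lambda_\phi$, and put
\[
\Omega=\coprod_{\lambda\in\mathcal R}\bar S(\oo)\times G_\lambda .
\]
By \ref{factor}, $P$ maps $\Omega$ into $C(F)$.

\begin{lemma}
The set $P(\Omega)$ contains $C(F)\cap\wt K$, and the non-empty fibres of
$P|_\Omega$ are the orbits of $S_{\scc}(\oo)$.
\end{lemma}

\begin{proof}
Let $\gamma\in C(F)\cap\wt K$. The torus $S_{\scc}$ splits over $L$, so by Hilbert's
theorem 90 we have $\gamma=P(u,g)$ with $u\in\bar S(L)$ and $g\in\Gsc(L)$. Then
\[
g^{-1}u\Int_{\gamma_0}(g)=\gamma\gamma_0^{-1}\in K .
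\]
The Kottwitz homomorphism $G(L)\to Y/Y_{\scc}$ is trivial on $K_L$ and on
$\Gsc(L)$, and is induced by $v$ on $S(L)$ \cite[\S7]{K2}. Hence
$v(u)\in Y_{\scc}$. Moreover $u\in\bar S(L)$, so $v(u)$ is killed by the sum of the
elements of the finite group $\langle\theta\rangle$. Since $\theta$ permutes a basis
of $Y_{\scc}$, this forces $v(u)\in(1-\theta)Y_{\scc}$. After acting on $(u,g)$ by
an element of $\varpi^{Y_{\scc}}$, we may assume $u\in\bar S(\oo_L)$.

As $\gamma$ is rational, $(u,g)=t\cdot(\phi(u),\phi(g))$ with
$t=g\phi(g)^{-1}\in S_{\scc}(L)$. The first coordinate gives $(1-\theta)v(t)=0$,
that is, $v(t)\in\Lambda$. Acting on $(u,g)$ by
$t_1\in\varpi^\Lambda S_{\scc}(\oo_L)$ keeps $u$ integral and replaces $t$ by
$t_1t\phi(t_1)^{-1}$. By Lang's theorem we can thus arrange that
$t=\varpi^\lambda$ with $\lambda\in\mathcal R$. Then $\theta(t)=t$, so
$\phi(u)=u$, and $(u,g)\in\Omega$.

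Clearly $S_{\scc}(\oo)$ preserves $\Omega$. Conversely, suppose that
$t_1\in S_{\scc}(L)$ takes a point of $\bar S(\oo)\times G_\lambda$ to a point of
$\bar S(\oo)\times G_{\lambda'}$, with $\lambda,\lambda'\in\mathcal R$. The first
coordinate gives $v(t_1)\in\Lambda$, and the second gives
$t_1\phi(t_1)^{-1}=\varpi^{\lambda'-\lambda}$. So $\lambda'=\lambda$ and
$\phi(t_1)=t_1$. Finally $v(t_1)\in\Lambda^\phi=0$, whence $t_1\in S_{\scc}(\oo)$.
\end{proof}

\subsection{An equality of integrals}\label{integrals}
Let $X=\Gsc(L)/K_{\scc,L}$. An element $\gamma\in\wt S(\oo)$ acts on $X$ through
$\Int_\gamma$. This action commutes with $\phi$, and with translation by
$\varpi^\lambda$ for $\lambda\in\Lambda$. For strongly regular
$\gamma\in\wt S(\oo)$, put
\[
X(\gamma,\lambda)=\{x\in X:\gamma x=x,\ \varpi^\lambda\phi(x)=x\},\qquad
D_0(\gamma)=|\det(1-\Ad_\gamma;\fg/\fs)|,
\]
where $\fs$ is the Lie algebra of $S$. The sets $X(\gamma,\lambda)$ are finite, as
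\ref{fixed} will show. Put
\[
\Phi(\gamma)=D_0(\gamma)^{1/2}\Delta_{\rm II}(\gamma)
\sum_{\lambda\in\mathcal R}\kappa(\lambda)^\eta\,|X(\gamma,\lambda)| .\tag{1}
\]

\begin{proposition}
One has $\displaystyle I^{\wt G}(\bT,\delta,\one_{\wt K})
=\int_{\bar S(\oo)}\Phi(u\gamma_0)\,du$.
\end{proposition}

\begin{proof}
Identify the tangent space of $C(F)$ at $\gamma$ with $\fg(F)/\fg_\gamma(F)$ by the
map $g\mapsto g^{-1}\gamma g$. The measures of \ref{statement} then define a
$G(F)$-invariant measure $d\gamma$ on $C(F)$. The $G(F)$-orbit of $\gamma$ is open
in $C(F)$, and $G_\gamma(F)\backslash G(F)$ covers it with degree
$[G^\gamma(F):G_\gamma(F)]$. Also $D^{\wt G}(\gamma)=d(\theta)D_0(\gamma_0)$ on
$C(F)$. Using \ref{statement}(1), we get
\[
I^{\wt G}(\bT,\delta,\one_{\wt K})=d(\theta)D_0(\gamma_0)^{1/2}
\int_{C(F)\cap\wt K}\Delta(\delta,\gamma)\,d\gamma.\tag{2}
\]

Give $G_\lambda$ the translate of the measure of $\Gsc(F)$, and give
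$S_{\scc}(\oo)\backslash\Omega$ the quotient measure. We claim that
\begin{enumerate}
\item[(3)] $P:S_{\scc}(\oo)\backslash\Omega\to C(F)$ has constant Jacobian
$d(\theta)^{-1}$.
\end{enumerate}
At a point $(u,g)$, identify $g^{-1}Sg$ with $S$ by $\Int_g$, together with the
measures. The tangent map is
\[
(\bar\fs\oplus\fg_{\scc})/\fs_{\scc}\to\fg/\fs^\theta,\qquad
(U,Z)\mapsto(\theta-1)^{-1}U+Z,
\]
where $\theta-1$ is inverted on $\bar\fs$. It sends the subspace $\bar\fs$ onto
$\fs/\fs^\theta$, and induces the natural map $\fg_{\scc}/\fs_{\scc}\to\fg/\fs$ on
the quotients. We compute the two Jacobians.

By Lang's theorem, the sequence $1\to\bar S(\oo)\to S(\oo)\to T'(\oo)\to1$ is
exact. The measure on $\fs^\theta$ was taken from $\mathfrak t'$. So
$\fs=\bar\fs\oplus\fs^\theta$ carries the product measure, and the projection
$\bar\fs\to\fs/\fs^\theta$ preserves measures. The first Jacobian is therefore
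$|\det(\theta-1;\bar\fs)|^{-1}=d(\theta)^{-1}$.

The second Jacobian is the absolute value of a ratio of volume forms, so it can be
computed over $L$. There $\Ad_g$ has determinant $1$ on $\fg$ and on $\fg_{\scc}$,
so we may suppose $g=1$. In that case the map identifies the integral lattices,
since over $\oo_L$ both are the sum of the root spaces. For a reductive group $J$
over $\oo$, our measure gives the lattice $\operatorname{Lie}(J)(\oo)$ the volume
$q^{\dim J}/|J(\mathbb F_q)|$. By Lang's theorem, the lattice of $\fg/\fs$ thus has
volume $q^{\dim G/S}/|(\mathcal K/S)(\mathbb F_q)|$. Since
$\mathcal K/S=\mathcal K_{\scc}/S_{\scc}$, the lattice of $\fg_{\scc}/\fs_{\scc}$
has the same volume. The second Jacobian is $1$, and (3) follows.

Now combine (2) and (3) with the lemmas of \ref{class} and \ref{factor}. As
$S_{\scc}(\oo)$ has volume $1$ and $D_0(u\gamma_0)=D_0(\gamma_0)$, we obtain the
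integral over $\gamma\in\bar S(\oo)\gamma_0$ of
\[
D_0(\gamma)^{1/2}\Delta_{\rm II}(\gamma)\sum_{\lambda\in\mathcal R}
\kappa(\lambda)^\eta\int_{G_\lambda}\one_{\wt K}(g^{-1}\gamma g)\,dg .
\]
By Lang's theorem in $K_{\scc,L}$, the map $g\mapsto gK_{\scc,L}$ identifies
$G_\lambda/K_{\scc}$ with the set of fixed points of $\varpi^\lambda\phi$ in $X$.
The condition $g^{-1}\gamma g\in\wt K$ means that
$g^{-1}\Int_\gamma(g)\in K_{\scc,L}$, that is, that $\gamma$ fixes $gK_{\scc,L}$.
So the last integral equals $|X(\gamma,\lambda)|$.
\end{proof}

It remains to prove that $\Phi(\gamma)=1$ for every strongly regular
$\gamma\in\wt S(\oo)$.

\section{Counting lattices}

\subsection{Kazhdan's identity}\label{lattices}
This subsection is independent of Section 2. Let $E/F$ be the unramified extension
of degree $n$. Let $b\in\oo_E$ generate $E$ over $F$, and put $R=\oo[b]$. For two
$\oo$-lattices $M$ and $M'$, let
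\[
\ell(M:M')=\operatorname{length}(M/M\cap M')-\operatorname{length}(M'/M\cap M'),
\]
and put $c=\ell(\oo_E:R)$. Let $\mathcal M$ be the set of $R$-stable lattices in
$E$, modulo $\varpi^\ZZ$. Each class has exactly one member $M$ with
$\oo_EM=\oo_E$. This member lies between $\varpi^c\oo_E$ and $\oo_E$, so
$\mathcal M$ is finite. The integer $\ell(M:R)$ is well defined modulo $n$ on
$\mathcal M$.

\begin{lemma}
For every primitive $n$-th root of unity $\zeta$, one has
$\displaystyle\sum_{M\in\mathcal M}\zeta^{\ell(M:R)}=q^c$.
\end{lemma}

\begin{proof}
For a finite module $Q$ over $R/\varpi R=\mathbb F_q[b]$, let $\gen(Q)$ be the
number of $x\in Q$ such that $Rx=Q$. For $1\le j\le n$, put
\[
A_j=\sum_{M\in\mathcal M}\zeta^{\ell(M:R)}
\sum_{\substack{Q\subset M/\varpi M\\ \dim Q=j}}\gen(Q),
\]
where $Q$ runs over submodules. Each of the $q^n-1$ non-zero vectors of
$M/\varpi M$ generates exactly one submodule, so
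\[
(q^n-1)\sum_{M\in\mathcal M}\zeta^{\ell(M:R)}=A_1+\dots+A_n.\tag{1}
\]

Let $\mathcal P_j$ be the set of pairs of $R$-stable lattices $M'\subset M$ with
$\varpi M\subset M'$ and $\ell(M:M')=j$, modulo $\varpi^\ZZ$. For fixed $M'$, the
quotients $M/M'$ are the submodules of dimension $j$ of
$\varpi^{-1}M'/M'\simeq M'/\varpi M'$. Therefore
\[
A_j=\sum_{\mathcal P_j}\zeta^{\ell(M':R)}\gen(M/M').
\]
On the other hand, a matrix is similar to its transpose, so every finite
$\mathbb F_q[b]$-module is isomorphic to its dual. Duality exchanges submodules and
quotients. Hence, in the definition of $A_j$, we may let $Q$ run over the quotients
of $M/\varpi M$ of dimension $j$. This gives
\[
A_j=\sum_{\mathcal P_j}\zeta^{\ell(M:R)}\gen(M/M').
\]
Comparing the two formulas, we find $A_j=\zeta^jA_j$. So $A_j=0$ for $j<n$.

To compute $A_n$, normalize $M$ by $\oo_EM=\oo_E$. By Nakayama's lemma, $x\in M$
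generates $M/\varpi M$ if and only if $M=Rx$. In that case $x\in\oo_E^\times$ and
$\ell(M:R)=0$. The sets $\{x:Rx=M\}$ thus partition $\oo_E^\times$, and each of them
consists of $\gen(M/\varpi M)$ cosets of $\varpi M$. If $\oo_E$ is given volume $1$,
each of these cosets has volume $q^{-n-c}$. Hence $q^{-n-c}A_n=1-q^{-n}$, that is,
$A_n=(q^n-1)q^c$. The lemma now follows from (1).
\end{proof}

\subsection{From fixed points to lattices}\label{fixed}
Fix a strongly regular $\gamma=\nu\epsilon_0\in\wt S(\oo)$. The space $X$ is a
product over the simple factors of $\Gsc$, and these are permuted by $\gamma$ and
$\phi$. The sets $X(\gamma,\lambda)$, the group $\Lambda_\phi$ and the numbers
$\kappa(\lambda)$, $D_0(\gamma)$, $\Delta_{\rm II}(\gamma)$ all decompose as
products over the orbits of this action. We choose $\mathcal R$ as a product too.
Then $\Phi(\gamma)$ is a product of one factor for each orbit, and we show that each
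factor is $1$. To lighten the notation, we write as if there were only one orbit.

Fix a factor $H=SL(n)$, with $m$, $r$, $\zeta$ as in \ref{roots}. Then
$\Lambda=\bigoplus_{l=0}^{r-1}\phi^l\Lambda_H$, so
$\Lambda_\phi=\Lambda_H/(1-\phi^r)\Lambda_H$. This group is cyclic of order $n$,
generated by $e_1-e_2$. We take $\mathcal R$ to consist of the elements
\[
\lambda_d=d(e_1-e_2)\in\Lambda_H,\qquad 0\le d<n,
\]
so that $\kappa(\lambda_d)=\zeta^d$. Choose $j\in\ZZ$ such that $\gamma^j\phi^r$
stabilizes $H$. The automorphisms $\gamma^m$ and $\gamma^j\phi^r$ of $H(L)$ have
the following description.

Since $\theta^m$ is trivial on $H$, the first is conjugation by a matrix
$b=\diag(b_1,\dots,b_n)$ with $b_i\in\oo_L^\times$. If $\alpha$ is the root of $H$
indexed by $(i,i')$, then
\[
b_i/b_{i'}=N\alpha(\nu).\tag{1}
\]
The $b_i$ are distinct because $\gamma$ is regular.

The second is a $\phi^r$-semilinear automorphism of $SL(n)$ over $\oo_L$. It
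preserves the diagonal torus and acts on its cocharacters by
$e_i\mapsto e_{i+1}$. It therefore differs from the entrywise action of $\phi^r$ by
conjugation by a monomial matrix in $GL(n,\oo_L)$. In other words, it is conjugation
by a $\phi^r$-semilinear bijection $\Psi$ of $L^n$ with
$\Psi(\oo_Le_i)=\oo_Le_{i+1}$.

The two automorphisms commute, so $\Psi b\Psi^{-1}\in\oo_L^\times b$. By Lang's
theorem we may rescale $b$ by a unit so that it commutes with $\Psi$. Let
$F_1\subset L$ be the fixed field of $\phi^r$, with ring of integers $\oo_1$. The
diagonal matrices that commute with $\Psi$ are those satisfying
$y_{i+1}=\phi^r(y_i)$ for all $i\in\ZZ/n$. They form an unramified extension $E$ of
$F_1$ of degree $n$. So $b\in\oo_E^\times$, its conjugates are the $b_i$, and it
generates $E$ over $F_1$. Put $R=\oo_1[b]$.

\begin{lemma}
The set $X(\gamma,\lambda_d)$ is in bijection with the set of $R$-stable
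$\oo_1$-lattices $M\subset E$ such that $\ell(M:\oo_E)=d$.
\end{lemma}

\begin{proof}
The commuting operators $\gamma$ and $\varpi^{\lambda_d}\phi$ define an action of
$\ZZ^2$ on $X$ which is transitive on the set of factors. Projection therefore
identifies its fixed points with the fixed points of the stabilizer of $H$ in
$X_H=SL(n,L)/SL(n,\oo_L)$. This stabilizer is generated by $\gamma^m$ and by
\[
\gamma^j(\varpi^{\lambda_d}\phi)^r
=\varpi^{\lambda_d+\phi\lambda_d+\dots+\phi^{r-1}\lambda_d}\,\gamma^j\phi^r .
\]
In the exponent, only $\lambda_d$ has a component in $H$. Identify $X_H$ with the
set of $\oo_L$-lattices $M\subset L^n$ such that $\ell(M:\oo_L^n)=0$. The two
generators then act as $b$ and as
\[
\varpi^{d(e_1-e_2)}\Psi=\varpi^{de_1}\,\Psi\,\varpi^{-de_1}.
\]
So $M\mapsto\varpi^{-de_1}M$ identifies $X(\gamma,\lambda_d)$ with the set of
$\oo_L$-lattices $M$ that are fixed by $b$ and $\Psi$ and satisfy
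$\ell(M:\oo_L^n)=d$.

By Lang's theorem for $GL(n)$, a lattice fixed by $\Psi$ has a basis of
$\Psi$-fixed vectors. Hence $M\mapsto M^\Psi$ is a bijection from such lattices to
the $\oo_1$-lattices of $(L^n)^\Psi$, and it preserves $\ell$. The space
$(L^n)^\Psi$ is a line over $E$, and $(\oo_L^n)^\Psi$ is an $\oo_E$-lattice in it.
We identify them with $E$ and $\oo_E$. Finally, as $b$ is a unit, $bM=M$ is
equivalent to $bM\subset M$.
\end{proof}

\subsection{Conclusion}\label{conclusion}
We compute the three factors of $\Phi(\gamma)$ in \ref{integrals}(1). Let
$c=\ell(\oo_E:R)$, the length being taken over $\oo_1$. The discriminant of $R$
gives $2c=\sum_{i\ne i'}v(b_i-b_{i'})$. Since $b_{i+1}=\phi^r(b_i)$, the valuation
$v(b_i-b_{i'})$ depends only on $\pm(i'-i)$ modulo $n$. Put $c_0=v(b_1-b_{1+n/2})$
if $n$ is even, and $c_0=0$ if $n$ is odd. Then $c\equiv nc_0/2$ modulo $n$, so
\[
\zeta^{c}=(-1)^{c_0}.
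\]

Each class of lattices modulo $\varpi^\ZZ$ has exactly one member with
$0\le\ell(M:\oo_E)<n$. We apply the lemma of \ref{fixed}, and then that of
\ref{lattices} over $F_1$ with the primitive root $\zeta^\eta$. This gives
\[
\sum_{\lambda\in\mathcal R}\kappa(\lambda)^\eta|X(\gamma,\lambda)|
=\sum_{M\in\mathcal M}\zeta^{\eta(\ell(M:R)-c)}=(-1)^{c_0}q^{rc}.\tag{1}
\]

The operator $\Ad_\gamma$ cyclically permutes the $m$ root spaces of a
$\theta$-orbit of roots, and its $m$-th power acts on them by $N\alpha(\nu)$. So the
orbit contributes $|1-N\alpha(\nu)|$ to $D_0(\gamma)$. The $\theta$-orbits are
obtained from those of the roots of $H$ by applying $1,\phi,\dots,\phi^{r-1}$, and
$\phi$ does not change the contribution. By \ref{fixed}(1),
\[
D_0(\gamma)^{1/2}=\prod_{i\neq i'}|1-b_i/b_{i'}|^{r/2}=q^{-rc}.\tag{2}
\]

The Galois orbits of $\theta$-orbits of roots are indexed by the non-zero
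differences $i'-i\in\ZZ/n$. Such an orbit is symmetric only when $n$ is even and
$i'-i=n/2$. By \ref{fixed}(1) and our choice of $a$-data and $\chi$-data,
\[
\Delta_{\rm II}(\gamma)=(-1)^{c_0}.\tag{3}
\]

The product of (1), (2) and (3) is $1$, so $\Phi(\gamma)=1$. As $\bar S(\oo)$ has
volume $1$, the proposition of \ref{integrals} gives
$I^{\wt G}(\bT,\delta,\one_{\wt K})=1$ for every strongly $\wt G$-regular
$\delta\in\wt K'$. The case $\delta\notin\wt K'$ was settled in \ref{torus}, and
the theorem is proved.\qed

\end{document}
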